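\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Mbar}{\overline{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\defn}{\textbf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{MainThm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\title[Effective boundary formulas in every genus]{Degenerations and effective boundary formulas\\ for $\psi$ and $\kappa$ classes in every genus}
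\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gillespie, Griffin and Levinson degenerated products of $\psi$ classes on $\Mbar_{0,n}$ to unions of boundary strata. In higher genus, the vanishing theorems of Looijenga, Ionel and Graber--Vakil place tautological classes of large degree on the boundary, but they do not control signs. We prove positive forms of these theorems. On every subvariety of $\Mbar_{g,n}$, the class $\psi_i^m$, and more generally the complete symmetric polynomial $h_m(\mu_1\psi_1,\ldots,\mu_n\psi_n)$ with $\mu_i\geq 0$, is a limit of effective cycles whose curves have at least $m-g+1$ components with two or more special points. The cycles come from degenerating hyperplane conditions on the critical values of meromorphic functions of large degree.

As a consequence, $\kappa_m$ is a limit of effective boundary cycles on $\Mbar_g$ exactly when $m\geq g-1$, and a limit of effective cycles on $\Delta_{\mathrm{irr}}$ exactly when $m\geq 2g-2$. We also show that every product of $m$ pullbacks of $\psi$ classes is a limit of effective cycles whose curves have at least $m+1-4g^4$ rational components.
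\end{abstract}

\maketitle

\section{Introduction}

Let $\Mbar_{g,n}$ be the moduli space of complex stable curves of genus $g$ with marked points $p_1,\ldots,p_n$. We assume $n\geq 1$ unless we say otherwise. Let $\psi_i$ be the first Chern class of the cotangent line at $p_i$, and let $\kappa_m$ on $\Mbar_g$ be the pushforward of $\psi_1^{m+1}$ from $\Mbar_{g,1}$. For $\mu\in\RR^n_{\geq 0}$ we put
\begin{equation}
h_m(\mu\psi):=\sum_{k_1+\cdots+k_n=m}(\mu_1\psi_1)^{k_1}\cdots(\mu_n\psi_n)^{k_n}.
\end{equation}
If $\mu$ is a coordinate vector, this is the power $\psi_i^m$.

In genus $0$, Gillespie, Griffin and Levinson \cite{GGL} represented each monomial in the $\psi$ classes by a complete intersection, and moved its hyperplanes one at a time until only boundary strata remained. This also gave them positive boundary formulas for the $\kappa$ classes. Products of more general pullbacks of $\psi$ classes in genus $0$ are treated in \cite{BELL,GLRS}. The paper \cite{GGL} ends by asking for extensions to positive genus, which is our subject.

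If one ignores signs, the answer is well understood. Looijenga \cite{Looijenga} showed that tautological classes of degree at least $g-1$ vanish on $M_g$. Ionel \cite{Ionel} proved Getzler's conjecture \cite{Getzler} that $\psi$ monomials of degree at least $g$ vanish on $M_{g,n}$. Both results follow from Theorem $\star$ of Graber and Vakil \cite{GV}: a tautological class of degree $m$ is supported on the curves with at least $m-g+1$ components of geometric genus $0$. The boundary expressions can be taken tautological \cite{FPrel} and can be computed \cite{CGJZ}, and there are closed formulas for $\psi_1^m$ on $\Mbar_{g,1}$ when $m\geq 2g$ \cite{LP}.

These expressions involve negative coefficients, and the signs cannot be removed for formal reasons. Already in genus $0$ there are nef divisors \cite{Pixton} and curves \cite{Alexeev} that are not nonnegative combinations of boundary strata. In genus $2$, the direct analogue of the formulas of \cite{GGL} is false, and so is the effective version of Theorem $\star$.

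\begin{example}\label{ex:genus2}
The curves in $\Mbar_{2,1}$ with a component of geometric genus $0$ form the union of the five strata $S_1,\ldots,S_5$ of codimension $2$. Their classes are a basis of $H^4(\Mbar_{2,1},\RR)$, and
\[
\psi_1^2=\tfrac75[S_1]+\tfrac15[S_2]-\tfrac1{120}[S_3]+\tfrac{13}{120}[S_4]+\tfrac1{120}[S_5]
\]
in a suitable numbering; see \cite{Faber} and \cite[Equation (4)]{Getzler}. So $\psi_1^2$ is not a limit of effective cycles on this locus.
\end{example}

We show that positivity does hold once the components are counted slightly differently. The change costs nothing in the vanishing thresholds for curves with rational tails or curves of compact type.

\subsection{Degenerations and the main theorem}

The \defn{valence} of a component of a stable curve is the number of points of its normalization that lie over nodes or marked points.

\begin{definition}
Let $\rho(C)$ be the number of components of $C$ of valence at least $2$. Let $R_s\subseteq\Mbar_{g,n}$ be the closed locus where $\rho\geq s$.
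\end{definition}

\begin{definition}
Let $X$ be a closed subset of a projective variety $W$. A class in $H_{2j}(W,\RR)$ is \defn{pseudoeffective on $X$} if it is a limit of nonnegative linear combinations of classes of $j$-dimensional subvarieties of $X$.
\end{definition}

\begin{thm}\label{thm:main}
Let $W\subseteq\Mbar_{g,n}$ be any closed subvariety, let $\mu\in\RR_{\geq0}^n$ and let $m\geq 0$. Then $h_m(\mu\psi)\cap[W]$ is pseudoeffective on $W\cap R_{m-g+1}$.
\end{thm}

The effective cycles are explicit. Suppose $W$ is a smooth projective variety carrying a family of stable curves with smooth general fiber. For a tuple $\bd=(d_1,\ldots,d_n)$ with sum $d$, consider the functions on the smooth fibers with polar divisor $\sum d_ip_i$. Each has $r=2g-2+n+d$ finite critical values $z_1,\ldots,z_r$, counted with multiplicity. Recording the point of $W$ and the ratios of the $z_j$ gives a projective variety $Y_\bd\to W$ of relative dimension $d-g$. We cut it $d-g+m$ times by the moving hyperplane of \cite{GGL},
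\begin{equation}\label{eq:hyperplane}
z_1+sz_2+s^2z_3+\cdots+s^{r-1}z_r=0,
\end{equation}
letting $s\to0$ after each cut, and push forward to $W$. The result is an effective cycle $Z_m(\bd)$ of codimension $m$ (Definition \ref{def:Z}).

\begin{thm}\label{thm:degeneration}
Let $W$ be as in the previous paragraph. There are an integer $d_0$ and a polynomial $\beta(\sigma_1,\ldots,\sigma_n)$ with coefficients in the rational Chow ring $A^\bullet(W)$, such that $\beta(0,\ldots,0)$ has codimension $0$ part equal to $1$, and the following hold whenever all $d_i\geq d_0$.
\begin{enumerate}
\item[(a)] The cycle $Z_m(\bd)$ is supported on the locus $\rho\geq m-g+1$.
\item[(b)] For some rational number $c(\bd)>0$, we have in $A^\bullet(W)$
\[
\sum_{m\geq0}[Z_m(\bd)]=c(\bd)\,\frac{\beta(1/d_1,\ldots,1/d_n)}{(1-d_1\psi_1)\cdots(1-d_n\psi_n)}.
\]
\end{enumerate}
In particular, if the $\mu_i$ are positive integers, then
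\begin{equation}\label{eq:limit}
h_m(\mu\psi)=\lim_{N\to\infty}\frac{[Z_m(N\mu)]}{N^m\,c(N\mu)}.
\end{equation}
\end{thm}

\begin{example}
Take $g=n=1$ and $d=2$, and let $W$ be a modular curve over which the $2$-torsion points are labeled. The functions are $u^2\wp+a$, with critical values $z_j=u^2e_j+a$ for $j=1,2,3$. The first limiting hyperplane is $z_1=0$, which determines $a$. The second is $z_2=0$, which then says $e_1=e_2$. So $Z_1(2)$ consists of nodal cubics, and we recover the fact that $\psi_1$ is a positive multiple of the boundary point of $\Mbar_{1,1}$.
\end{example}

Several ingredients of the proof are borrowed. The space of principal parts behind (b) is due to Ekedahl, Lando, Shapiro and Vainshtein \cite{ELSV}. Okounkov and Pandharipande \cite{OP} used covers of large degree to isolate $\psi$ integrals in the ELSV formula. Ionel \cite{Ionel} and Graber--Vakil \cite{GV} pushed Hurwitz classes into the boundary by degenerating the target. The classes in \cite{GV} are virtual, and $\psi$ monomials are recovered from them by interpolation; both steps lose positivity. We work with actual cycles over an arbitrary base $W$. The main point is that the excess contributions that this removes are governed by one polynomial $\beta$, independent of $\bd$, and so they do not affect the limit.

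\subsection{Application to vanishing theorems and kappa classes}

Let $M^{\mathrm{rt}}_{g,n}$ be the open set of curves having a smooth component of genus $g$. Let $\Delta_{\mathrm{irr}}$ be the divisor of curves with a nonseparating node, whose complement consists of the curves of compact type.

\begin{corollary}\label{cor:psi}
Let $g\geq1$. On $\Mbar_{g,n}$, the class $h_m(\mu\psi)$ is pseudoeffective
\begin{enumerate}
\item[(a)] on the complement of $M^{\mathrm{rt}}_{g,n}$ if $m\geq g+n-1$, and
\item[(b)] on $\Delta_{\mathrm{irr}}$ if $m\geq 2g+n-2$.
\end{enumerate}
For $\psi_1^m$ both inequalities are also necessary. In particular, $\psi_1^m$ is pseudoeffective on the boundary of $\Mbar_{g,1}$ if and only if $m\geq g$.
\end{corollary}

\begin{corollary}\label{cor:kappa}
Let $g\geq2$. The class $\kappa_m$ is pseudoeffective on the boundary of $\Mbar_g$ if and only if $m\geq g-1$. It is pseudoeffective on $\Delta_{\mathrm{irr}}$ if and only if $m\geq 2g-2$.
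\end{corollary}

Thus, as soon as $\kappa_m$ vanishes on $M_g$ or on the curves of compact type, it is a limit of effective cycles on the complement.

\subsection{Arbitrary products}

Since Theorem \ref{thm:main} holds on every subvariety, it can be iterated.

\begin{corollary}\label{cor:monomials}
Let $n\geq2$. The monomial $\psi_1^{k_1}\cdots\psi_n^{k_n}$ is pseudoeffective on $R_s$, where $s=1+\sum_i\max(k_i-g,0)$.
\end{corollary}

This says nothing about $\psi_1\cdots\psi_n$ in positive genus. A separate argument with Weierstrass points treats all products, including the products of $\omega$ classes studied in \cite{GGL}, with a loss that is independent of $n$.

\begin{thm}\label{thm:products}
Let $\eta$ be a product of $m$ classes on $\Mbar_{g,n}$, each of which is the pullback of a $\psi$ class along a map forgetting some (possibly none) of the marked points. For every closed subvariety $W$, the class $\eta\cap[W]$ is pseudoeffective on the locus of curves in $W$ with at least $m+1-4g^4$ components of geometric genus $0$.
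\end{thm}

For $g=0$ this is the number $m+1$ of components that occurs in \cite{GGL}. Our results fall short of those in genus $0$ in two ways: we obtain limits of effective cycles, and for general monomials we do not obtain the bound $m-g+1$. We return to both points in Section \ref{sec:discussion}.

\subsection{Outline of paper}

Section \ref{sec:background} fixes conventions and lists the known results we use. Section \ref{sec:levels} shows that critical values of many different sizes force a curve to break. In Section \ref{sec:hyperplanes} we construct the cycles $Z_m(\bd)$, compute their classes, and prove Theorems \ref{thm:degeneration} and \ref{thm:main} and their corollaries. Section \ref{sec:products} proves Theorem \ref{thm:products}, and Section \ref{sec:discussion} contains open problems.

\section{Background}\label{sec:background}

Varieties are integral, Chow groups have rational coefficients, and homology has real coefficients. We refer to \cite{ACG} for standard facts about $\Mbar_{g,n}$. We write $\EE$ for the Hodge bundle and $\lambda_j=c_j(\EE)$. The classes $\psi_i$ and $\lambda_1$ are nef.

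\subsection{Families and dual graphs}\label{sec:families}

Let $W$ be a projective variety with a morphism to the coarse space $\Mbar_{g,n}$. Let $v$ range over the vertices of the dual graph of the general curve, with genera $g_v$ and valences $n_v\geq 1$. There is a generically finite surjection $W'\to W$ from a smooth projective variety over which the curves are glued from families $C_v\to W'$ of stable $n_v$-pointed curves of genus $g_v$, each with smooth general fiber. We call $W'$ a \defn{splitting cover}. The class $\psi_i$ on $W'$ is the corresponding $\psi$ class of the family $C_v$ that contains $p_i$.

Gluing preserves valences, so $\rho=\sum_v\rho(C_v)$ at every point of $W'$. A stable curve with at least two marked points has $\rho\geq1$. Hence $\rho$ does not decrease under specialization, and $R_s$ is closed.

Pseudoeffectivity on a closed set is preserved by sums, limits and pushforward. We may therefore always pass to a splitting cover. We will also use the following consequence of continuity of the cap product:
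\begin{equation}\label{eq:iterate}
\parbox{0.86\textwidth}{If $\alpha\in H_{2j}(W)$ is pseudoeffective on $X$, and $\eta\cap[Z]$ is pseudoeffective on $X'$ for every $j$-dimensional subvariety $Z\subseteq X$, then $\eta\cap\alpha$ is pseudoeffective on $X'$.}
\end{equation}

\subsection{Hyperbolic metrics}\label{sec:hyperbolic}

For a smooth pointed curve $C$, give $C^\circ=C\setminus\{p_1,\ldots,p_n\}$ its complete hyperbolic metric. We use three standard facts; see \cite{HK,Wolpert}.
\begin{enumerate}
\item[(H1)] Holomorphic maps do not increase hyperbolic lengths. In particular, the core of an embedded annulus of modulus $M$ has length at most $\pi/M$.
\item[(H2)] In a family of stable curves, the hyperbolic metrics of the fibers vary continuously away from the nodes and marked points.
\item[(H3)] Suppose a sequence of smooth pointed curves converges to $C_0$ in $\Mbar_{g,n}$. There is $\epsilon>0$ such that, far enough along the sequence, the primitive closed geodesics of length less than $\epsilon$ are simple and disjoint, and cut the punctured surface into pieces according to the dual graph of $C_0$. The valence of a vertex is the number of ends of the corresponding piece.
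\end{enumerate}

\subsection{Hodge integrals}\label{sec:hodge}

These are needed only to show that our bounds are sharp. Let $g\geq1$. The class $\lambda_g\lambda_{g-1}$ vanishes on every subvariety disjoint from $M_{g,n}^{\mathrm{rt}}$, and $\lambda_g$ vanishes on every subvariety of $\Delta_{\mathrm{irr}}$. The numbers
\[
I_g=\int_{\Mbar_{g,1}}\psi_1^{g-1}\lambda_g\lambda_{g-1},\qquad J_g=\int_{\Mbar_{g,1}}\psi_1^{2g-2}\lambda_g
\]
are positive \cite{FPhodge}. For $k_1,k_2\geq1$ with sum $g$ in the first integral and $2g-1$ in the second, we have \cite{LX,FPlambda}
\begin{equation}\label{eq:two-point}
\int_{\Mbar_{g,2}}\psi_1^{k_1}\psi_2^{k_2}\lambda_g\lambda_{g-1}=\frac{(2g-1)!!\,I_g}{(2k_1-1)!!\,(2k_2-1)!!},\qquad
\int_{\Mbar_{g,2}}\psi_1^{k_1}\psi_2^{k_2}\lambda_g=\binom{2g-1}{k_1}J_g.
\end{equation}

\section{The level rule}\label{sec:levels}

\subsection{Levels and limiting hyperplanes}

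Let $\Lambda_r$ be the closure of the torus $(\CC^*)^r/\CC^*$ in $\PP^{r-1}\times\prod_{j\neq k}\PP^1$, embedded by $[z_1:\cdots:z_r]$ and the ratios $z_j/z_k$. This is the Losev--Manin space \cite{LM}. Let $\xi$ be the pullback of the hyperplane class of $\PP^{r-1}$.

At a point of $\Lambda_r$, call the indices $j$ and $k$ equivalent if $z_j/z_k\notin\{0,\infty\}$. The equivalence classes are the \defn{levels} of the point. They are totally ordered, with $j$ below $k$ when $z_j/z_k=0$. The top level consists of the indices whose homogeneous coordinate on $\PP^{r-1}$ is nonzero. Under specialization, levels can split but cannot merge.

\begin{definition}
Let $W$ be a projective variety and $Z\subseteq W\times\Lambda_r$ a subvariety. Let $j$ be the least index such that the homogeneous coordinate $z_j$ is not identically zero on $Z$. We write $\partial Z$ for the divisor of zeros of $z_j$ on $Z$, and extend $\partial$ linearly to cycles.
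\end{definition}

Dividing \eqref{eq:hyperplane} by $s^{j-1}$ shows that $\partial Z$ is the limit as $s\to0$ of the section of $Z$ by that hyperplane. It is an effective cycle of class $\xi\cap[Z]$.

\begin{lemma}\label{lem:cut}
If the general point of $Z$ has $\ell$ levels, then every point of $\partial Z$ has at least $\ell+1$ levels.
\end{lemma}

\begin{proof}
At a point of $\partial Z$ we have $z_j=0$, and $z_k\neq0$ for some $k$. Both $j$ and $k$ lie in the top level of the general point of $Z$, so this level has split.
\end{proof}

\subsection{From levels to components}

Fix positive integers $d_1,\ldots,d_n$ with sum $d$, and put $r=2g-2+n+d$.

\begin{prop}[Level rule]\label{prop:levels}
Consider a sequence of smooth pointed curves $C$ with functions $f$ having polar divisor $\sum d_ip_i$ and nonzero critical values $z_1,\ldots,z_r$. Suppose that the curves converge to $C_0\in\Mbar_{g,n}$ and that $[z_1:\cdots:z_r]$ converges to a point of $\Lambda_r$ with $\ell$ levels. Then $\rho(C_0)\geq\ell-d$.
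\end{prop}

\begin{proof}
Far enough along the sequence, we can choose radii $0<\varrho_0<\cdots<\varrho_\ell$ such that the critical values of the $j$-th level satisfy $\varrho_{j-1}<|z|<\varrho_j$. We can do this so that each circle $|z|=\varrho_j$ is the core of a round annulus that contains no critical values and whose modulus tends to infinity. The components of the preimage of such an annulus have at least $1/d$ times its modulus. By (H1), the lengths of all components of the curves $\{|f|=\varrho_j\}$ tend to zero.

Let $S_j=\{|f|\leq\varrho_j\}\subset C^\circ$, and let $a_j$ be the number of components of $S_j$ that are discs. The surface $S_0$ consists of $d$ discs. The surface $S_\ell$ is $C$ with $n$ discs removed, and has negative Euler characteristic. So $a_0=d$ and $a_\ell=0$. The maximum principle gives the following:
\begin{equation}\label{eq:max}
\text{If a component of $\{|f|=\varrho_j\}$ bounds a disc in $C^\circ$, then that disc is a component of $S_j$.}
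\end{equation}
A disc component of $S_j$ contains at least one component of $S_{j-1}$, and by \eqref{eq:max} all the components that it contains are discs. Hence $a_j\leq a_{j-1}$. It follows that the set
\[
J=\{1\leq j\leq \ell: a_j=a_{j-1}\}
\]
has at least $\ell-d$ elements.

Let $j\in J$. Then every disc component of $S_{j-1}$ lies in a disc component of $S_j$, and every disc component of $S_j$ contains exactly one component of $S_{j-1}$. Choose a component $\Sigma_j$ of $\{\varrho_{j-1}\leq|f|\leq\varrho_j\}$ that contains a critical point. It is a branched cover of an annulus, so it has negative Euler characteristic and at least two boundary circles.

No boundary circle of $\Sigma_j$ bounds a disc in $C^\circ$. Indeed, by \eqref{eq:max} such a disc would be a component of $S_{j-1}$ or of $S_j$. In both cases $\Sigma_j$ would lie in a disc component of $S_j$. It would then be the complement of a single disc in that component, hence an annulus, which it is not.

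So each boundary circle of $\Sigma_j$ either surrounds a puncture or is isotopic to a simple closed geodesic whose length tends to zero. The $\Sigma_j$ for $j\in J$ have disjoint interiors and negative Euler characteristic. Their interiors are therefore isotopic to distinct components of the complement of these geodesics. By (H3), each $\Sigma_j$ corresponds to a nonempty connected set $V_j$ of vertices in the dual graph of $C_0$, and the $V_j$ are disjoint.

If $V_j$ is a single vertex, its valence is at least the number of boundary circles of $\Sigma_j$, which is at least $2$. Otherwise, take a vertex of $V_j$ adjacent to a boundary circle of $\Sigma_j$. It is also joined to another vertex by an edge inside $\Sigma_j$, so again its valence is at least $2$. Hence $\rho(C_0)\geq|J|\geq\ell-d$.
\end{proof}

\section{Limiting hyperplanes and the class formula}\label{sec:hyperplanes}

Until Section \ref{sec:proof-main}, $W$ is a smooth projective variety and $\pi:\mathcal{C}\to W$ is a family of stable $n$-pointed curves of genus $g$. The open set $W^\circ$ of smooth fibers is assumed nonempty.

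\subsection{The space of principal parts}

We use a version of the cone of principal parts of \cite{ELSV}. Let $T_i$ be the tangent line bundle at $p_i$, and let $B\to W$ be the total space of $T_1\oplus\cdots\oplus T_n$. Given a local coordinate $x_i$ on the fibers at $p_i$, we write $u_i$ for the induced coordinate on $T_i$. Let $B^\circ\subseteq B$ be the open set over $W^\circ$ where all $u_i\neq0$.

Consider the bundle
\[
\mathcal{P}=\pi_*\big(\OO(\textstyle\sum d_ip_i)/\OO(-p_1)\big).
\]
It records a polar part at every $p_i$, together with a constant term at $p_1$. In its pullback to $B$, let $\mathcal{Q}$ be the subsheaf generated by the sections
\[
(u_i/x_i)^k\quad(1\leq i\leq n,\ 1\leq k\leq d_i)\qquad\text{and}\qquad (u_1/x_1)^0 .
\]
A change of the coordinate $x_i$ replaces $u_i/x_i$ by $(u_i/x_i)(1+b_1x_i+b_2x_i^2+\cdots)$, where the $b_l$ are functions on $W$. Since $x_i=u_i\cdot(u_i/x_i)^{-1}$, it changes the generators at $p_i$ by a unitriangular matrix whose off-diagonal entries are divisible by $u_i$. So $\mathcal{Q}$ is a well-defined vector bundle on $B$, equal to $\mathcal{P}$ over $B^\circ$. We write its elements as
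\begin{equation}\label{eq:principal}
\Big(\sum_k a_{ik}(u_i/x_i)^k\Big)_{1\leq i\leq n}.
\end{equation}
The leading coefficients $a_{i,d_i}$ do not depend on the coordinates.

\begin{definition}
Let $P$ be the subvariety of the total space of $\mathcal{Q}$ on which $a_{i,d_i}=1$ for all $i$.
\end{definition}

Thus $P$ is an affine bundle over $B$. Locally over $W$ it is an affine space of dimension $d+1$, with coordinates $u_i$, the $a_{ik}$ for $1\leq k<d_i$, and $a_{10}$.

The torus $(\CC^*)^n\times\CC^*$ acts on $\mathcal{Q}$: the element $(s_1,\ldots,s_n;\tau)$ multiplies $u_i$ by $s_i$ and the principal part \eqref{eq:principal} by $\tau$. So it multiplies $a_{ik}$ by $\tau s_i^{-k}$. Let $\sigma_1,\ldots,\sigma_n,t$ be the equivariant classes of the characters $s_1,\ldots,s_n,\tau$. With $D=d_1\cdots d_n$, the group $G=\CC^*$ acts on $P$ through
\[
s\longmapsto(s^{D/d_1},\ldots,s^{D/d_n};s^D).
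\]
On restriction to $G$ we have $\sigma_i=t/d_i$. The coordinate $a_{ik}$ has weight $(1-k/d_i)t$.

All coordinates on the fibers of $P\to W$ have positive weight. The fixed locus is therefore a section $\iota:W\to P$. Its normal bundle $N$ is filtered by the $T_i$ and by trivial line bundles corresponding to the $a_{ik}$. Since $c_1(T_i)=-\psi_i$, its equivariant Euler class is
\begin{equation}\label{eq:euler}
e(N)=t\prod_{i=1}^n\Big[\Big(\frac{t}{d_i}-\psi_i\Big)\prod_{k=1}^{d_i-1}\Big(1-\frac{k}{d_i}\Big)t\Big]
=c'\,t^{d+1}\prod_{i=1}^n\Big(1-\frac{d_i\psi_i}{t}\Big),\qquad c'>0.
\end{equation}

Pairing a principal part with a holomorphic differential and summing the residues gives a map $\res:\mathcal{Q}\to\EE^\vee$ of bundles on $B$. On a smooth curve, an element of $\mathcal{P}$ comes from a meromorphic function if and only if it lies in the kernel of $\res$. The function is unique, because the constant term at $p_1$ is recorded.

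\begin{definition}
Let $H^\circ$ be the zero locus of $\res$ in $P|_{B^\circ}$, and let $H$ be its closure in $P$.
\end{definition}

A point of $H^\circ$ consists of a point of $B^\circ$ and a function $f$ on the corresponding curve, with polar divisor $\sum d_ip_i$ and leading terms $(u_i/x_i)^{d_i}$. The zero locus of $\res$ on all of $P$ usually has other components, and they can have excess dimension. Nevertheless, the class of $H$ is uniform in $\bd$.

\begin{lemma}[Uniformity]\label{lem:uniform}
There are an integer $d_0\geq1$ and elements $\beta_0=1,\beta_1,\ldots,\beta_g$ of $A^\bullet(W)[\sigma_1,\ldots,\sigma_n]$, with $\beta_j$ homogeneous of total degree $j$, having the following property. If all $d_i\geq d_0$, then $H$ is integral of codimension $g$ in $P$, and its $G$-equivariant class satisfies
\[
\iota^*[H]=\sum_{j=0}^g t^{g-j}\beta_j(t/d_1,\ldots,t/d_n).
\]
\end{lemma}

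\begin{proof}
The images of $\res:\mathcal{Q}\to\EE^\vee$ are coherent subsheaves of $\EE^\vee$ on $B$, and they increase with $\bd$. Since $B$ is noetherian, there is $d_0$ such that their union $\mathcal{J}$ is generated by the residues of the $(u_i/x_i)^k$ with $k<d_0$. The subsheaf $\mathcal{J}$ is invariant under $(\CC^*)^n$. It equals $\EE^\vee$ over $B^\circ$, since a nonzero differential on a smooth curve has a nonzero Taylor coefficient at $p_1$.

Let $\widetilde B$ be the closure of $B^\circ$ in the Grassmannian of rank $g$ locally free quotients of $\mathcal{J}$. Then $b:\widetilde B\to B$ is projective, birational and $(\CC^*)^n$-equivariant, and there is an equivariant surjection from $b^*\mathcal{J}$ to a vector bundle $\mathcal{G}$ of rank $g$. Define
\[
\beta_j=b_*\big(c_j(\mathcal{G})\cap[\widetilde B]\big)\in A^\bullet_{(\CC^*)^n}(B)=A^\bullet(W)[\sigma_1,\ldots,\sigma_n].
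\]
None of these objects depends on $\bd$.

Now suppose all $d_i\geq d_0$. On $\widetilde P=P\times_B\widetilde B$, the composition $b^*\mathcal{Q}\to b^*\mathcal{J}\to\mathcal{G}$ gives a $G$-equivariant section of $\mathcal{G}\otimes\tau$. Let $\widetilde H$ be its zero scheme. The subbundle of $b^*\mathcal{Q}$ where all leading coefficients vanish already surjects onto $\mathcal{G}$, by the choice of $d_0$. Hence $\widetilde H$ is an affine subbundle of $\widetilde P\to\widetilde B$ of codimension $g$. In particular it is integral, and
\[
[\widetilde H]=c_g(\mathcal{G}\otimes\tau)\cap[\widetilde P]=\sum_j t^{g-j}c_j(\mathcal{G})\cap[\widetilde P].
\]
Over $B^\circ$ the scheme $\widetilde H$ is $H^\circ$, so $\widetilde H$ maps properly and birationally onto $H$. Push the last equation forward to $P$. Proper pushforward along $b$ commutes with flat pullback along $P\to B$, and the formula follows.
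\end{proof}

From now on all $d_i\geq d_0$, and $\beta=\beta_0+\cdots+\beta_g$.

\subsection{Critical values}

The finite critical values of $f$ define a morphism $H^\circ\to\CC^r/S_r$. Let $\Gamma^\circ$ be an irreducible component of $H^\circ\times_{\CC^r/S_r}\CC^r$. It is finite and surjective over $H^\circ$. Let $\Gamma$ be its closure in $P\times\CC^r$. We let $G$ act on $\CC^r$ by the character $\tau$. Since $G$ is connected, it preserves $\Gamma$.

The next proposition plays the role of the finiteness of the Lyashko--Looijenga map in \cite{ELSV}. We give a direct proof.

\begin{prop}\label{prop:finite}
Both projections $\Gamma\to P$ and $\Gamma\to W\times\CC^r$ are finite.
\end{prop}

\begin{proof}
Both are affine, so it suffices to show that they are proper in the classical topology. We work over a small neighborhood $U$ of an arbitrary point of $W$. Choose holomorphic coordinates $x_i$ such that the sets $\{|x_i|\leq1\}$ are disjoint closed discs in the smooth part of each fiber over a neighborhood of $\overline U$. Since $\Gamma^\circ$ is dense in $\Gamma$, it is enough to prove that, on subsets of $\Gamma^\circ$ over $U$, the coordinates $(u_i,a_{ik})$ are bounded if and only if the critical values are bounded.

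\emph{Bounded coordinates give bounded critical values.} Write $f=\sum_k c_{ik}x_i^k$ near $p_i$. The coefficients $c_{i,-k}=a_{ik}u_i^k$ for $k>0$ are bounded, and so is $c_{10}=a_{10}$. By Stokes' theorem,
\[
0\leq\frac{\sqrt{-1}}{2}\int_{C\setminus\bigcup\{|x_i|<1\}}df\wedge d\bar f=-\pi\sum_i\sum_k k\,|c_{ik}|^2.
\]
So the $c_{ik}$ with $k>0$ are uniformly bounded. Put $q_i=\sum_{k>0}c_{ik}x_i^k$. Then $q_i$ and $x_iq_i'$ are bounded on $|x_i|\leq\frac12$. In particular, $f$ maps the circle $|x_i|=\frac12$ into a closed disc $D_i\subset\CC$ with center $c_{i0}$ and bounded radius.

Let $C'=C\setminus\bigcup\{|x_i|<\frac12\}$. By the argument principle, a value outside $\bigcup D_i$ is taken exactly $d_i$ times in $\{|x_i|<\frac12\}$. This accounts for the degree of $f$, so $f(C')\subseteq\bigcup D_i$. The set $f(C')$ is connected and meets every $D_i$, so $\bigcup D_i$ is connected. It contains $c_{10}$ and is therefore bounded. This bounds all the $c_{i0}$, and all the critical values attained on $C'$.

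It remains to consider a critical point with $0<|x_i|<\frac12$. Put $y=u_i/x_i$ and $F(y)=\sum_{k=1}^{d_i}a_{ik}y^k$, so that $f=F(y)+c_{i0}+q_i(x_i)$. The equation $df=0$ reads $yF'(y)=x_iq_i'(x_i)$. The right side is bounded and $F$ is monic with bounded coefficients. So $y$ is bounded, and hence so is $f$.

\emph{Bounded critical values give bounded coordinates.} Using the action of $G$, we may assume that all $|z_j|<1$. Then $f$ is unramified over $1<|z|<\infty$. So there is a holomorphic embedding $\phi$ of the unit disc in $C$ with $\phi(0)=p_i$ and $f(\phi(\zeta))=\zeta^{-d_i}$. After rotating $\zeta$ by a $d_i$-th root of unity, we have $x_i(\phi(\zeta))=u_i\zeta+O(\zeta^2)$.

The loop $\phi(\{|\zeta|=\epsilon\})$ is homotopically nontrivial in $C^\circ$. By (H1), its length is at most $2\pi/\log(1/\epsilon)$. By (H2), the lengths of nontrivial loops that meet the circle $|x_i|=1$ have a positive lower bound, uniformly over $U$. So there is $\epsilon>0$, depending only on $U$, such that $\phi(\{|\zeta|<\epsilon\})$ misses this circle, and thus lies in $\{|x_i|<1\}$.

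Cauchy's estimate now gives $|u_i|\leq1/\epsilon$. The function $x_i(\phi(\zeta))/u_i=\zeta+O(\zeta^2)$ is univalent on $|\zeta|<\epsilon$. By Koebe's theorem such functions form a compact family, so each of its Taylor coefficients is bounded. The same then holds for the inverse series, which expresses $\zeta$ in terms of $x_i/u_i$. Expanding $f=\zeta^{-d_i}$ in powers of $x_i/u_i$ shows that every $a_{ik}$ is bounded, including $a_{10}$.
\end{proof}

\subsection{Limits of intersections}

Let $\widehat Y\subseteq W\times\CC^r$ be the image of $\Gamma$. By Proposition \ref{prop:finite}, it is a closed subvariety of dimension $\dim W+d+1-g$, invariant under scaling of $\CC^r$. Adding a constant to $f$ preserves $\Gamma^\circ$, so all the $z_j$ are nonzero at its general point.

\begin{definition}\label{def:Z}
Let $Y_\bd\subseteq W\times\Lambda_r$ be the closure of the image of $\Gamma^\circ\cap\{z_1\cdots z_r\neq0\}$, and let $q:Y_\bd\to W$ be the projection. We define the effective cycle
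\[
Z_m(\bd)=q_*\,\partial^{\,d-g+m}\,Y_\bd.
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:degeneration}]
(a) By Lemma \ref{lem:cut}, every point of $\partial^{\,d-g+m}Y_\bd$ has at least $d-g+m+1$ levels. Every point of $Y_\bd$ is a limit of points coming from smooth curves and functions as in Proposition \ref{prop:levels}. That proposition gives $\rho\geq m-g+1$.

(b) The variety $Y_\bd$ maps birationally to the projectivization $\PP\widehat Y\subseteq W\times\PP^{r-1}$, whose codimension is $e=r-(d+1-g)$. The class $[Z_m(\bd)]$ is the pushforward to $W$ of $\xi^{d-g+m}\cap[\PP\widehat Y]$. In other words, it is the coefficient of $\xi^{e-m}$ in $[\PP\widehat Y]$. Now $[\PP\widehat Y]$ is obtained from the equivariant class of $\widehat Y$ in $A^\bullet_G(W\times\CC^r)=A^\bullet(W)[t]$ by setting $t=\xi$. Since $e<r$, no information is lost. Writing $\iota_0$ for the zero section of $W\times\CC^r$, we get
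\begin{equation}\label{eq:Yclass}
\iota_0^*[\widehat Y]=\sum_m[Z_m(\bd)]\,t^{e-m}.
\end{equation}

The fixed locus of $G$ on $P\times\CC^r$ is a copy of $W$. It lies in $\Gamma$, because $\Gamma$ is closed, invariant and dominates $W$. By the localization theorem \cite[Theorem 1]{EG}, after inverting $t$ the equivariant class $[\Gamma]$ is the pushforward of a class $\gamma\in A^\bullet(W)[t,t^{-1}]$ on this fixed locus. Push this equality forward along each of the two finite maps of Proposition \ref{prop:finite}, and apply the self-intersection formula. This gives
\[
\deg(\Gamma/H)\,\iota^*[H]=e(N)\,\gamma,\qquad \deg(\Gamma/\widehat Y)\,\iota_0^*[\widehat Y]=t^r\gamma.
\]
We eliminate $\gamma$ and substitute \eqref{eq:euler}, \eqref{eq:Yclass} and Lemma \ref{lem:uniform}. For some $c(\bd)>0$,
\[
\sum_m[Z_m(\bd)]\,t^{-m}=c(\bd)\,\frac{\sum_jt^{-j}\beta_j(t/d_1,\ldots,t/d_n)}{\prod_i(1-d_i\psi_i/t)}.
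\]
Setting $t=1$ proves (b).

Finally take $\bd=N\mu$. The codimension $0$ part of $\beta(1/d_1,\ldots,1/d_n)$ is $1+O(1/N)$, and its other parts are bounded. The codimension $k$ part of $\prod(1-d_i\psi_i)^{-1}$ is $N^kh_k(\mu\psi)$. Hence
\[
[Z_m(N\mu)]/c(N\mu)=N^mh_m(\mu\psi)+O(N^{m-1}),
\]
where all terms lie in one finite-dimensional subspace of $A^m(W)$. This is \eqref{eq:limit}.
\end{proof}

\begin{remark}
If $W\to\Mbar_{g,n}$ is surjective and generically finite, then $\dim Y_\bd=r-1$. In that case $Y_\bd$ is a compactified Hurwitz space, up to generically finite maps, and $Z_m(\bd)$ is a degenerate Hurwitz cycle. For $m=3g-3+n$ it consists of boundary points, since $R_{2g-2+n}$ is the union of the zero-dimensional strata. In genus $0$ we have $\beta=1$, so no limit in $N$ is needed.
\end{remark}

\subsection{Arbitrary subvarieties}\label{sec:proof-main}

We now allow the general curve to be singular. We prove the main theorem in the following form.

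\begin{MainThm}
Let $W$ be a projective variety with a morphism to $\Mbar_{g,n}$. For $\mu\in\RR^n_{\geq0}$ and $m\geq 0$, the class $h_m(\mu\psi)\cap[W]$ is pseudoeffective on the locus $\rho\geq m-g+1$.
\end{MainThm}

\begin{proof}
Suppose first that the general curve is smooth. After passing to a splitting cover, Theorem \ref{thm:degeneration} gives the result when the $\mu_i$ are positive integers. By homogeneity and continuity it holds for all $\mu\in\RR^n_{\geq0}$.

In general we use induction on $\dim W$, for all $g,n,\mu,m$ at once. The case $m=0$ is clear, since $\rho\geq1-g$ everywhere. For $m>0$, pass to a splitting cover with families $C_v$. Give weight zero to the marked points of $C_v$ that come from nodes, and let $h_k^{(v)}$ be the resulting complete symmetric polynomial in the $\psi$ classes of $C_v$. Then
\[
h_m(\mu\psi)=\sum_{\sum m_v=m}\ \prod_v h^{(v)}_{m_v}.
\]

Fix one term, and choose $v_0$ with $m_{v_0}>0$. By the first paragraph, $h^{(v_0)}_{m_{v_0}}\cap[W]$ is pseudoeffective on $\{\rho(C_{v_0})\geq m_{v_0}-g_{v_0}+1\}$. This class has dimension less than $\dim W$. So we can multiply by the remaining factors one at a time, using \eqref{eq:iterate} and the induction hypothesis for the families $C_v$. The term is therefore pseudoeffective on the locus where $\rho(C_v)\geq m_v-g_v+1$ for all $v$. Since $\sum g_v\leq g$, on that locus
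\[
\rho=\sum_v\rho(C_v)\geq\sum_v(m_v-g_v+1)\geq m-g+1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:monomials}]
Let $W\subseteq R_s$ be a subvariety and let $k\geq0$. Pass to a splitting cover, and apply Theorem \ref{thm:main} to the family $C_v$ that contains $p_i$. At the general point, $v$ contributes at most $1$ to $\rho$, so the other vertices contribute at least $s-1$ everywhere. Hence $\psi_i^k\cap[W]$ is pseudoeffective on $W\cap R_{s+k-g}$, which is contained in $R_{s+\max(k-g,0)}$. For $n\geq2$ we have $R_1=\Mbar_{g,n}$. Now apply \eqref{eq:iterate} for $i=1,\ldots,n$.
\end{proof}

\subsection{Application to vanishing theorems and $\kappa$ classes}

\begin{proof}[Proof of Corollary \ref{cor:psi}]
If the dual graph of $C$ is a tree, then
\begin{equation}\label{eq:tree}
\sum_v(n_v-2)=n-2.
\end{equation}
Suppose that $C$ has rational tails, and that its genus $g$ vertex has valence $k$. By \eqref{eq:tree} there are at most $n-k$ other vertices. So $\rho(C)\leq n-1$, both for $k=1$ and for $k\geq2$.

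Suppose that $C$ is of compact type. Let it have $a$ vertices of valence $1$, and $b$ other vertices of positive genus. Then $a+b\leq g$. By \eqref{eq:tree} there are at most $n-2+a$ vertices of genus $0$. So $\rho(C)\leq b+n-2+a\leq g+n-2$. Statements (a) and (b) now follow from Theorem \ref{thm:main}.

Conversely, the string equation gives
\[
\int_{\Mbar_{g,n}}\psi_1^{g+n-2}\lambda_g\lambda_{g-1}=I_g>0,\qquad\int_{\Mbar_{g,n}}\psi_1^{2g+n-3}\lambda_g=J_g>0.
\]
By the vanishing statements in Section \ref{sec:hodge}, for smaller $m$ the class $\psi_1^m$ is not even in the linear span of the cycles on the locus in question.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kappa}]
The map $\Mbar_{g,1}\to\Mbar_g$ sends the boundary to the boundary and $\Delta_{\mathrm{irr}}$ to $\Delta_{\mathrm{irr}}$. Pushing forward $\psi_1^{m+1}$ and using Corollary \ref{cor:psi} with $n=1$ shows that the inequalities are sufficient.

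For necessity, recall that $\psi_1^{m+1}\psi_2^{m'+1}$ pushes forward to $\kappa_m\kappa_{m'}+\kappa_{m+m'}$. The coefficients of $I_g$ and $J_g$ in \eqref{eq:two-point} are greater than $1$. Therefore $\int\kappa_m\kappa_{g-2-m}\lambda_g\lambda_{g-1}>0$ for $0\leq m\leq g-2$, and $\int\kappa_m\kappa_{2g-3-m}\lambda_g>0$ for $0\leq m\leq2g-3$. We conclude as in the previous proof.
\end{proof}

\section{Arbitrary products}\label{sec:products}

To prove Theorem \ref{thm:products} we multiply by one factor at a time. We attach an integer to each family of curves and show that every factor increases it.

\begin{definition}
Let $W$ be a projective variety with a morphism to $\Mbar_{g,n}$, and take a splitting cover with families $C_v$. Define:
\begin{itemize}
\item $\nu(W)$, the number of vertices with $g_v=0$;
\item $A(W)=\sum_{g_v>0}(2g_v-1)$;
\item $M(W)$, the dimension of the image of the cover in $\prod_{g_v>0}\Mbar_{g_v}$, where $\Mbar_1$ denotes the compactified $j$-line;
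\item $U(W)$, the total number of distinct unmarked Weierstrass points on the general fibers of the $C_v$ with $g_v\geq2$.
\end{itemize}
These numbers do not depend on the cover. Put
\[
\Phi(W)=\nu(W)-2g^3A(W)-M(W)-U(W).
\]
\end{definition}

A smooth curve of genus $h\geq2$ has at most $h^3-h$ Weierstrass points and depends on $3h-3$ moduli. So a vertex of genus $h\geq1$ contributes less than $2h^3$ to $M+U$. For $g\geq1$ it follows that $0\leq M+U<2g^3$, and we also have $A\leq2g-1$. For $g=0$ we have $\Phi=\nu\geq1$. In all cases
\begin{equation}\label{eq:Phi}
1-4g^4\leq\Phi(W)\leq\nu(W).
\end{equation}

In the next two lemmas we assume, as we may, that $W$ is its own splitting cover.

\begin{lemma}\label{lem:monotone}
Let $Z\subseteq W$ be a subvariety. Then $\nu(Z)\geq\nu(W)$ and $A(Z)\leq A(W)$. If $A(Z)=A(W)$, then $M(Z)\leq M(W)$ and $U(Z)\leq U(W)$. Consequently $\Phi(Z)\geq\Phi(W)$, with equality only if all of $\nu,A,M,U$ agree.
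\end{lemma}

\begin{proof}
The statement about $\nu$ is clear. A vertex of genus $h\geq1$ specializes to a graph whose positive genera $h_1,\ldots,h_k$ have sum at most $h$. Then $\sum(2h_l-1)\leq2h-1$, with equality only if $k=1$ and $h_1=h$. So $A(Z)\leq A(W)$.

If equality holds, then each $C_v$ of positive genus acquires only rational tails over the general point of $Z$. In that case $M(Z)$ is the dimension of the image of $Z$ under the map that defines $M(W)$. The Weierstrass points of a family of smooth curves form a finite flat scheme over the base. So every Weierstrass point over $Z$ is a specialization of one over $W$. Marked points specialize to special points of the main component, and hence $U(Z)\leq U(W)$.

The last statement follows, using $0\leq M+U<2g^3$ when $A(Z)<A(W)$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $\eta$ be the pullback of a $\psi$ class along a forgetful map. Then $\eta\cap[W]$ is a limit of nonnegative combinations of prime divisors $Z\subset W$ with $\Phi(Z)>\Phi(W)$.
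\end{lemma}

\begin{proof}
Call a divisor class \emph{good} if it is such a limit. On $W$, the class $\eta$ is pulled back from a single factor $\Mbar_{h,n_v}$, where $h=g_v$. On that factor it is the pullback of the $\psi$ class at some marked point $p$ of $C_v$ along a forgetful map.

If $h=0$, this class is a sum of boundary divisors of $\Mbar_{0,n_v}$. If $h\geq1$, it is $K$ plus a sum of divisors of curves with a rational tail, where $K$ is the pullback of $\psi$ from the space $\Mbar_{h,1}$ that retains only $p$. In both cases the boundary divisors pull back to effective divisors on $W$, on whose components $\nu$ increases. They are good by Lemma \ref{lem:monotone}. It remains to show that $K$ is good.

We first make an observation. Suppose that $W\to\Mbar_h$ factors through a surjection onto a projective variety $X$ that is generically finite over its image in $\Mbar_h$. Then the pullback of any nef class on $X$ is good. Indeed, a nef class is a limit of ample classes, and hence of effective $\mathbb{Q}$-Cartier divisors on $X$. A component $Z$ of the pullback of such a divisor has smaller image in $\Mbar_h$ than $W$ does. So either $A(Z)<A(W)$ or $M(Z)<M(W)$.

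The observation shows that the class $\lambda_1$ of $C_v$ is good. This settles $h=1$, where $K=\lambda_1$. It also settles the case where $h\geq2$ and $p$ is a Weierstrass point of the general fiber of $C_v$: take $X$ to be the image of $W$ in $\Mbar_{h,1}$.

Suppose finally that $h\geq2$ and that $p$ is not a Weierstrass point of the general fiber. The Wronskian at $p$ is then a nonzero section of a line bundle of class $\binom{h+1}{2}K-\lambda_1$. Since $\lambda_1$ is good, it suffices to show that $\Phi(Z)>\Phi(W)$ for every component $Z$ of its zero divisor.

We may assume that $\nu(Z)=\nu(W)$ and $A(Z)=A(W)$. Then the general curves over $Z$ and $W$ have the same dual graph. So $C_v$ is smooth over the general point of $Z$, and $p$ is a Weierstrass point there. It is the specialization of some Weierstrass point over $W$. That point is not $p$ itself. It is not another marked point either, because the marked points remain distinct. So an unmarked Weierstrass point has become marked, and $U(Z)<U(W)$.
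\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:products}]
Apply Lemma \ref{lem:step} to each of the $m$ factors in turn. By continuity of the cap product, $\eta\cap[W]$ is a limit of nonnegative combinations of subvarieties $Z\subseteq W$ with $\Phi(Z)\geq\Phi(W)+m$. By \eqref{eq:Phi}, each of them has $\nu(Z)\geq m+1-4g^4$.
\end{proof}

\section{Further discussion and open problems}\label{sec:discussion}

\subsection{Monomials}

The classes $h_m(\mu\psi)$ span all homogeneous polynomials of degree $m$ in the $\psi_i$. However, the closed cone generated by these polynomials contains no mixed monomial. This is the reason for the gap between Theorems \ref{thm:main} and \ref{thm:products}. We have not tried to optimize the constant $4g^4$.

\begin{problem}
Is every $\psi$ monomial of degree $m$ pseudoeffective on $R_{m-g+1}$? If not, is it pseudoeffective on $R_{m+1-cg}$ for an absolute constant $c$?
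\end{problem}

The monomial $\psi_1\cdots\psi_n$ is a natural first case. In the same way, one may ask whether Corollary \ref{cor:kappa} holds for every monomial in the $\kappa$ classes, and in particular for the powers of the ample class $\kappa_1$.

\subsection{Removing the limit}

In \eqref{eq:limit} the error has order $1/N$, and the number of components of $Z_m(N\mu)$ may grow with $N$.

\begin{problem}
Is a positive multiple of $\psi_1^g$ rationally equivalent to a single effective cycle on the boundary of $\Mbar_{g,1}$?
\end{problem}

\subsection{Positive characteristic}

The proofs of Propositions \ref{prop:levels} and \ref{prop:finite} use complex analysis. Moreover, the degree of the covers tends to infinity, so wild ramification appears in any fixed positive characteristic.

\begin{problem}
Does Theorem \ref{thm:main} hold for all subvarieties of $\Mbar_{g,n}$ in characteristic $p$, with numerical equivalence in place of homology?
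\end{problem}

\end{document}
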